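# Integrability and chaos in the $n$-dimensional Veselova top

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the integrability of the nonholonomic Veselova top in every dimension and for every mass tensor. The reduced system has a previously unknown family of quadratic first integrals. For a generic body their level sets are tori of half the dimension of the phase space. If the mass tensor has at most three distinct eigenvalues, the system is solvable by quadratures and has zero topological entropy. If it has four or more, the entropy is positive, and the chaos takes place on the invariant tori themselves.

## 1. Introduction

The Veselova top is a rigid body in $\mathbb R^n$, $n\ge3$, with a fixed point, which may rotate only in planes containing an axis fixed in space. Let $J=\operatorname{diag}(J_1,\dots,J_n)>0$ be its mass tensor, so that the inertia operator is $\Omega\mapsto J\Omega+\Omega J$. The motion reduces to $T^*S^{n-1}=\{|q|=1,\ q\cdot p=0\}$, where the equations are [3, §3]

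$$(J+u)\dot q=p+\tfrac12\dot u\,q,\qquad \dot p=-2Hq,\qquad u=q\cdot Jq,\quad 2H=p\cdot\dot q. \tag{1}$$

The first equation says that $p=(J_q+u)\dot q$, where $J_q$ is the compression of $J$ to $q^\perp$. With $J$ shifted by a scalar, the same system describes a balanced ball rolling on a hyperplane without slipping or twisting [7].

By homogeneity we work on the energy level $\mathcal M=\{2H=1\}$. The group $\mathcal G$ of sign changes $(q_i,p_i)\mapsto\pm(q_i,p_i)$ commutes with the flow. Setting some pairs $(q_i,p_i)$ to zero gives a Veselova top of lower dimension, which we call a *subtop*. We write $d$ for the number of distinct eigenvalues of $J$.

### Previous results

For $n=3$ the system is integrable after a time change (Veselov and Veselova [15]). The $n$-dimensional problem was introduced by Fedorov and Kozlov [5].

Fedorov and Jovanović [4] proved Hamiltonization and integrability for a special class of inertia operators. For $n\ge4$ these come from a mass tensor only if the body is axisymmetric [3]. Fassò, García-Naranjo and Montaldi [3] proved that for $d\le2$ the flow is quasi-periodic in the natural time. Jovanović [8] and Gajić and Jovanović [6] extended this to a ball rolling on a sphere. They also showed that Chaplygin's multiplier method fails when $d=2$ and both eigenvalues are multiple.

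To my knowledge, for $n\ge4$ and $d\ge3$ neither integrability nor non-integrability was known, and the only known integrals of a generic body were $H$ and $|p|^2$.

### New results

On $\mathcal M$ put

$$\mathsf a=\sum_i\frac{q_i^2}{\lambda-J_i},\quad \mathsf b=\sum_i\frac{q_ip_i}{\lambda-J_i},\quad \mathsf c=1+\sum_i\frac{p_i^2}{\lambda-J_i},\quad \Phi(\lambda)=\frac{\mathsf{ac}-\mathsf b^2}{\lambda+u}.$$

**Theorem 1.** *For every $J$, the rational function $\Phi$ is constant along the motion. If $d=n$, its residues*

$$G_i=\frac1{J_i+u}\Big(2Hq_i^2+\sum_{j\ne i}\frac{(q_ip_j-q_jp_i)^2}{J_i-J_j}\Big) \tag{2}$$

*satisfy $\sum G_i=0$ and $\sum J_iG_i=2H$, and give $n-1$ independent first integrals on $T^*S^{n-1}$. In this case $\Phi=\prod_{j=1}^{n-2}(\lambda-\mu_j)/\prod_i(\lambda-J_i)$ with real $\mu_j$. Every level on which the $J_i$ and $\mu_j$ are pairwise distinct is regular and is a finite union of $(n-1)$-tori. These levels fill an open dense set.*

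Thus the phase space is foliated like that of a Liouville integrable system. The dynamics need not be integrable.

**Theorem 2.**

*(a) If $d\le3$, system (1) is solvable by quadratures and has zero topological entropy.*

*(b) If $d\ge3$, some invariant 2-torus is filled with closed orbits of non-constant period. So the flow on it is not quasi-periodic in the natural time.*

*(c) If $d\ge4$, some invariant 3-torus carries a flow of positive topological entropy. If $d=n\ge4$, a non-empty open set is filled with regular $(n-1)$-tori, each of positive topological entropy.*

There is no smallness or genericity assumption on $J$. Part (b) shows that the hypothesis $d\le2$ in [3] is sharp. Positivity of entropy is invariant under orbit equivalence of flows without fixed points [14]. Hence no change of coordinates and time makes the flow on the tori in (c) linear.

The next two statements address the questions on Hamiltonization and stability raised in [3, §3].

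**Corollary 3.** *If $d=n=4$, every analytic first integral is functionally dependent on the $G_i$. Moreover, no positive analytic time change makes (1) Hamiltonian for any analytic symplectic form on $T^*S^3$. The second assertion holds whenever $d\ge4$ for forms that are nondegenerate on the four-dimensional subtops. These include all $\mathcal G$-invariant symplectic forms and the forms used in Chaplygin's method.*

**Corollary 4.** *If $J_1<\dots<J_n$, the steady rotation in the coordinate plane $(i,j)$ is orbitally Lyapunov stable if and only if $|i-j|=1$.*

### Method

The function $\Phi$ is modelled on the classical treatment of the Neumann system [13]. The new feature is the moving factor $\lambda+u$.

For Theorem 2(c) we study a steady rotation with two hyperbolic directions. An excursion along one direction shifts the timing of the other. The main point is that this shift is never constant, which we prove by locating a branch point of its analytic continuation (§§3–5). Repeating the excursion many times gives a return map near an anti-integrable limit [1], and hence a topological horseshoe [10] (§6). The obstruction in Theorem 2(b) is of the kind discussed by Kozlov [11].

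## 2. The integrals

### Proof of Theorem 1

In components, (1) reads $(J_i+u)\dot q_i=p_i+\frac12\dot uq_i$ and $\dot p_i=-q_i$. Using $\frac{J_i+u}{\lambda-J_i}=\frac{\lambda+u}{\lambda-J_i}-1$, $|q|=1$ and $q\cdot p=0$, we get

$$(\lambda+u)\dot{\mathsf a}=2\mathsf b+\dot u\,\mathsf a,\qquad(\lambda+u)(\dot{\mathsf b}+\mathsf a)=\mathsf c+\tfrac12\dot u\,\mathsf b,\qquad\dot{\mathsf c}=-2\mathsf b. \tag{3}$$

Therefore $(\lambda+u)\frac{d}{dt}(\mathsf{ac}-\mathsf b^2)=\dot u\,(\mathsf{ac}-\mathsf b^2)$, that is, $\dot\Phi=0$.

The formulas for the determinant of a compression and of a rank-one perturbation give

$$\det(\lambda-J)\,(\mathsf{ac}-\mathsf b^2)=\det{}_{q^\perp}(\lambda-J_q+pp^T). \tag{4}$$

Since $(J_q-pp^T)\dot q=-u\dot q$, this vanishes at $\lambda=-u$. So $\Phi$ has no pole there.

Let $A$ be the minimal polynomial of $J$, and let $T$ be the sum of its roots. Then $U=A\mathsf a$, $B=A\mathsf b$, $V=A\mathsf c$ and $R=A^2\Phi$ are polynomials, with $\deg B\le d-2$ and

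$$UV-B^2=(\lambda+u)R,\qquad 2B=(\lambda+u)\dot U-\dot uU. \tag{5}$$

The polynomial $U$ is monic. Its roots $\lambda_1\le\dots\le\lambda_{d-1}$ interlace those of $A$, and $u=T-\sum\lambda_k$. Put $Y_k=B(\lambda_k)/\sqrt{\lambda_k+u}$. By (5),

$$Y_k^2=-R(\lambda_k),\qquad \dot\lambda_k=\frac{-2Y_k}{\sqrt{\lambda_k+u}\ \prod_{l\ne k}(\lambda_k-\lambda_l)}. \tag{6}$$

Now let $d=n$. The two linear relations among the $G_i$ follow from $\Phi=\lambda^{-2}+O(\lambda^{-3})$. The $\lambda_k$ are the eigenvalues of $J_q$. By (4), those of $J_q-pp^T$ are $-u,\mu_1,\dots,\mu_{n-2}$. Interlacing gives

$$\lambda_k\in\mathcal I_k=[\max(J_k,\mu_{k-1}),\ \min(J_{k+1},\mu_k)],\qquad\mu_0=-\infty,\quad\mu_{n-1}=+\infty.$$

Consider a level on which the $J_i,\mu_j$ are distinct. The intervals $\mathcal I_k$ are then disjoint.

*Regularity.* Let $\hat p_k$ be the components of $p$ in an orthonormal eigenbasis $(\mathbf e_k)$ of $J_q$. Put $C=A\sum_i G_i/(\lambda-J_i)$. By (4),

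$$C(\lambda_k)=\frac{\hat p_k^2}{\lambda_k+u}\prod_{l\ne k}(\lambda_k-\lambda_l). \tag{7}$$

Let $C_0$ be the value of $C$ on the level. The level is defined by the $n-1$ equations $C(\lambda_k)-C_0(\lambda_k)=0$.

If $\hat p_k\ne0$, the differential of the $k$th equation contains $d\hat p_k$ and no other $d\hat p_l$. If $\hat p_k=0$, then $\lambda_k$ is a simple root of $C_0$, and the differential is a non-zero multiple of $d\lambda_k=-2(\mathbf e_k\cdot Jq)\,\mathbf e_k\cdot dq$. Here $\mathbf e_k\cdot Jq\ne0$, because $\lambda_k$ is not an eigenvalue of $J$. So the differentials are independent.

By (7), any $\mu_j$ strictly interlacing given distinct $\lambda_k$ can occur. Hence such levels exist, and by analyticity they fill an open dense set.

*Topology.* The pairs $(\lambda_k,Y_k)$ map the level to the product of the ovals $\{Y^2=-R(\lambda),\ \lambda\in\mathcal I_k\}$. They determine $U,B,V$ analytically, and hence all $q_i^2,q_ip_i,p_i^2$. No pair $(q_i,p_i)$ vanishes, because $G_i\ne0$.

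The map is therefore an immersion between closed manifolds of equal dimension. So it is a finite covering of a torus, and its fibres are the $\mathcal G$-orbits. ∎

By (6), the closed forms $d\varphi_k=d\lambda_k/Y_k$ never vanish on the vector field of such a level.

### Proof of Theorem 2(a)

By [3] we may assume $d=3$. Then $\lambda_k+u=T-\lambda_l$ for $\{k,l\}=\{1,2\}$. Put

$$S=\sqrt{U(T)}>0,\qquad dt=S\,d\tau,\qquad{}'=d/d\tau .$$

Equations (6) become

$$(\lambda_k-\lambda_l)^2\lambda_k'^2=4(\lambda_k-T)R(\lambda_k), \tag{8}$$

and the variables separate. This determines $U$, and hence the length of the projection $\bar q$ of $q$ to each eigenspace of $J$.

By (1), the bivector $\sqrt{J_i+u}\ \bar q\wedge\dot{\bar q}$ is constant, where $J_i$ is the corresponding eigenvalue. Thus $\bar q$ stays in a fixed plane or line, and its polar angle is found by one more quadrature.

For the entropy, the variational principle lets us fix $\Phi$. Divide the level by the compact group of orthogonal matrices commuting with $J$. The flow is equicontinuous on group orbits, so this does not change the entropy [2, Theorem 17].

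The quotient is a compact semialgebraic set parametrized by $(U,B)$. If $U$ has simple roots, (6) leaves finitely many choices for $B$. Only one $U$ can have a double root, and $\deg B\le1$. So the quotient is a compact polyhedron of dimension at most two.

Its surface points form an invariant surface of finite type, and the complement is a finite graph. The flow on the surface extends to the closed surface obtained by adding its ends. Continuous flows on closed surfaces have zero entropy [16], as do flows on finite graphs. Hence every ergodic measure has zero entropy. ∎

## 3. Separatrices of the three-dimensional top

Consider a three-dimensional top with eigenvalues $J_1<J_m<J_4$. The labels are chosen for later use. Here $T=J_1+J_m+J_4$.

Let $\Gamma\subset\mathcal M$ consist of the two steady rotations in the plane $(1,4)$. It lies in the level $G_m=0$, on which

$$\Phi=\frac1{(\lambda-J_1)(\lambda-J_4)} .$$

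We call the other orbits of this level *separatrices*.

Let $f(\lambda)=(\lambda-J_1)(\lambda-J_4)(\lambda-T)$. Let

$$\wp(\tau)=\tau^{-2}+\tfrac13(J_1+J_4+T)+O(\tau^2)$$

be the elliptic function with $\wp'^2=4f(\wp)$, and let $\Omega$ be its real period. On the real axis $\wp\ge T$. Put

$$w=\sqrt{f(J_m)},\quad\rho=\frac1{\wp-J_m},\quad\nu=w\int_0^\tau\rho\,d\tau,\quad Q=\wp-J_1-J_4,\quad\chi=\sqrt{\wp-T}.$$

Here $\chi$ is the meromorphic branch with $\chi\sim1/\tau$, which has period $\Omega$.

For $v\in\mathbb C$, let $\ell(\lambda)$ be the affine function with $\ell(J_m)=v$ and $\ell(\wp)=-\wp'/2$. Its slope is $\kappa=\rho'/(2\rho)-\rho v$. Define functions $U,u,S$ of $(\tau,v)$ by

$$f(\lambda)-\ell(\lambda)^2=(\lambda-\wp)\,U(\lambda),\qquad u=Q-\kappa^2,\qquad S=\ell(T)/\chi. \tag{9}$$

Then $U$ is a monic quadratic whose roots have sum $T-u$, and $S^2=U(T)$. Expanding gives

$$U(J_m)=\rho(v^2-w^2),\qquad u=u_0+\rho'v-\rho^2v^2,\qquad S=S_0+\rho\chi v. \tag{10}$$

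The functions $u_0=Q-(\rho'/2\rho)^2$ and $S_0=-\chi'-\chi\rho'/2\rho$ are analytic and $\Omega$-periodic on $\mathbb R$. They satisfy $u_0(0)=T-2J_m>0$ and $S_0(0)=T-J_m>0$.

The following lemma is a form of the classical one-soliton solution on a Lamé background.

**Lemma 5.** *On each separatrix, after a translation of $\tau$, the quantities $U,u,S$ of §2 are given by (9) with*

$$v=v_s(\tau):=w\tanh(\nu(\tau)-s)$$

*for some $s\in\mathbb R$. Moreover,*

$$\ell'(\lambda)=(\lambda-J_m)(\lambda-\wp)-U(\lambda),\qquad\kappa'=\kappa^2-2Q. \tag{11}$$

*Proof.* Work on a time interval where $q_m\ne0$, so that $\lambda_1<J_m<\lambda_2$. We construct $\ell$ and $\wp$ from the orbit.

Define $\ell$ by $2(\lambda_k-J_m)\ell(\lambda_k)=(\lambda_k-\lambda_l)\lambda_k'$. By (8), $\ell(\lambda_k)^2=f(\lambda_k)$. So the first equation of (9) defines a function $\wp$. Evaluating that equation at $T$ gives $\wp\ge T$, and hence $U(\wp)>0$.

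Neither $\ell(\lambda_k)$ vanishes identically. Otherwise $q_1$ or $q_4$ would vanish identically, whereas $G_1,G_4\ne0$.

Differentiate (9) in $\tau$ and put $\lambda=\lambda_k$. This proves the first formula of (11) at $\lambda_1$ and $\lambda_2$. Both sides are affine in $\lambda$, so it holds for all $\lambda$. Its coefficient of $\lambda$ is the second formula.

Putting $\lambda=\wp$ instead gives $\wp'=-2\ell(\wp)$, so $\wp'^2=4f(\wp)$. Also $\wp''=2U(\wp)-2\kappa\wp'$, so $\wp$ is not constant. It is therefore a real translate of the elliptic function above.

Finally, $v=\ell(J_m)$ satisfies $|v|<w$ and $v'=-U(J_m)=\rho(w^2-v^2)$. Hence $v=v_s$. The formulas extend to all $\tau$ by analyticity, and the sign of $S$ is fixed at $\tau=0$. ∎

We record two consequences.

- Since $U(J_m)$ is a constant multiple of $q_m^2$,
$$q_m^2=\text{const}\cdot\rho/\cosh^2(\nu-s), \tag{12}$$
with a constant independent of $s$. So every separatrix tends exponentially to $\Gamma$ in both time directions.
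- If $v'=\rho(w^2-v^2)$, then $\kappa'-\kappa^2$ does not depend on $v$. So $\kappa'=\kappa^2-2Q$ also holds for complex $s$.

## 4. Two non-constant integrals

Fix $z\in(J_1,J_4)$. Define functions of $(\tau,v)$ by

$$E=z+u,\qquad\eta=\sqrt{(T-z)E},\qquad K=\frac1{\eta(\eta+S)} .$$

Since $U(T)-U(z)=(T-z)(z+u)$, we have

$$S^2-\eta^2=U(z),\qquad K=\frac{S}{\eta\,U(z)}-\frac1{U(z)}. \tag{13}$$

**Proposition 6.** *The functions*

$$I(s)=\int_{\mathbb R}\big[K(\tau,v_s)-K(\tau,v_0)\big]d\tau,\qquad I_0(s)=\int_{\mathbb R}\big[S(\tau,v_s)-S(\tau,v_0)\big]d\tau$$

*are real-analytic and non-constant.*

*Proof.* We show that both are holomorphic in the strip $|\operatorname{Im}s|<\pi/2$ and singular at $s=i\pi/2$.

**Step 1: holomorphy.** For $\tau\in\Omega\mathbb Z$, both $E$ and $S$ are positive constants. Let $\tau$ be any other real number.

For real $v$, (9) gives $U(J_1),U(J_4)\ge0$. If $|v|\le w$, then also $U(J_m)\le0$. The roots of $U$ then lie in $[J_1,J_m]$ and $[J_m,J_4]$, so $u\ge J_1$ and $E>0$. We claim that

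$$v\in\mathbb R,\quad E\ge0\quad\Longrightarrow\quad S>0. \tag{14}$$

Indeed, if $S=0$, then $T$ is a root of $U$. The other root is at least $J_4$, because $U(J_4)\ge0$. So $U(z)>0$, and (13) gives $E<0$. The set $\{E\ge0\}\subset\mathbb R^2$ is connected, since $E$ is concave in $v$ and positive at $v=0$. As $S>0$ at $\tau=0$, (14) follows.

For non-real $v$, both $\kappa$ and $\ell(z)$ are non-real. Since $z+Q>0$, the number $E=z+Q-\kappa^2$ avoids $(-\infty,0]$, and we take the principal branch of $\eta$. Since $f(z)>0$, (9) gives $U(z)\ne0$. Hence $\eta+S\ne0$.

Thus $K$ is holomorphic in $v$ at every point of $[-w,w]\cup(\mathbb C\setminus\mathbb R)$. For $|\operatorname{Im}s|<\pi/2$, the function $v_s$ takes values in this set and tends exponentially to $\pm w$ as $\tau\to\pm\infty$. Since $K$ and $S$ are periodic in $\tau$, both integrals are holomorphic in the strip.

From now on put

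$$s=\frac{i\pi}2-\frac{w\epsilon}3,\qquad\text{so that}\qquad v_s=w\coth\Big(\nu+\frac{w\epsilon}3\Big),$$

and let $\epsilon=i\sigma^3$ with $\sigma\downarrow0$. Regard $E,S,K$ as functions of $(\tau,\epsilon)$. Fix a small $\delta>0$.

**Step 2: the part of $I$ over $|\tau|\ge\delta$ equals $h_0(\epsilon)+h_1(\epsilon)\log\epsilon$, with $h_0,h_1$ holomorphic at $0$.**

The functions $E$ and $S$ are holomorphic near each point $(\tau_0,0)$ with real $\tau_0\ne0$, and they are real at that point. If $E\ne0$ there, then $\eta+S\ne0$. This follows from (14) when $E>0$, and from $\eta$ being imaginary when $E<0$. So $K$ extends holomorphically near such a point.

The tails contribute a holomorphic function. It remains to treat the finitely many zeros of $E(\cdot,0)$.

*These zeros have order at most two.* Suppose $E=E'=0$. Then

$$\kappa^2=Q+z,\qquad\kappa'=z-Q,\qquad Q'=2\kappa\kappa'.$$

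Since $Q'^2=4(Q+J_1)(Q+J_4)(Q-J_m)$, the number $Q$ is a root of

$$D(Q)=(Q+J_1)(Q+J_4)(Q-J_m)-(Q+z)(Q-z)^2 .$$

This quadratic has positive leading coefficient $J_1+J_4-J_m+z$ and negative constant term $-J_1J_4J_m-z^3$. So its roots are simple. At our point $\kappa''=2\kappa\kappa'-2Q'=-2\kappa\kappa'$, and therefore

$$E''=Q''-2\kappa'^2+4\kappa^2\kappa'=2\,\frac{dD}{dQ}\ne0.$$

Near a zero of $E$, (13) and (14) show that $K=h/\sqrt E+\tilde h$, with $h,\tilde h$ holomorphic.

At a simple zero, $h\,d\tau/\sqrt E$ has a primitive equal to $\sqrt E$ times a holomorphic function. At a double zero, the Morse lemma with a parameter gives a coordinate $y$ with $E=y^2+e(\epsilon)$. The standard reduction of such integrals then gives a primitive

$$h_2(y,\epsilon)\sqrt E+h_3(\epsilon)\log(y+\sqrt E),$$

with $h_2,h_3$ holomorphic. If $e\equiv0$, the logarithm is replaced by $\log y$.

At the ends of a small interval around the zero, $y$ and $\sqrt E$ are holomorphic in $\epsilon$. Evaluating the primitives there proves the assertion of Step 2.

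**Step 3: for some $c_0\ne0$,**

$$\int_{-\delta}^{\delta}\partial_\epsilon^2K\,d\tau=c_0\sigma^{-2}+O(\sigma^{-1}).$$

Put $r=|\tau|+|\epsilon|^{1/3}$ and $\Theta=3/v_s$. From $\rho=\tau^2+O(\tau^4)$ and (10),

$$\Theta=\tau^3+\epsilon+O(r^5),\qquad\Theta S=3\tau+O(r^3),\qquad\Theta^2E=3\tau(2\epsilon-\tau^3)+O(r^6). \tag{15}$$

Fix a small $c>0$. On the half-disc $|\tau|\le c\sigma$, $\operatorname{Im}\tau\ge0$, we have $\operatorname{Re}(\tau/\epsilon)\ge0$. There (10) gives

$$S=S_0(0)+o(1)+\frac{3\tau}\epsilon\big(1+O(c^3)+o(1)\big),$$

$$E=z+u_0(0)+o(1)+\frac{6\tau}\epsilon\big(1+O(c^3)+o(1)\big).$$

So $S$ and $E$ are non-zero, with arguments in $(-0.6\pi,0.6\pi)$. Then $|\arg\eta|<0.3\pi$, and $\eta+S\ne0$. Hence $K$ is holomorphic on the half-disc, and we may replace the segment $[-c\sigma,c\sigma]$ by the upper semicircle.

On the new contour, $|\tau|$ is comparable to $r$, and $|2\epsilon-\tau^3|$ is comparable to $r^3$. This remains true if $\epsilon$ is moved by a small multiple of $r^3$. On such discs in $\epsilon$, (15) gives

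$$K=\frac{\Theta^2}{\Theta\eta\,(\Theta\eta+\Theta S)}=K_0+O(r^4),\qquad K_0=\frac{(\tau^3+\epsilon)^2}{3\tau\sqrt{3(T-z)\,\tau(2\epsilon-\tau^3)}},$$

with the square root continuous along the contour. By Cauchy's estimate, $\partial_\epsilon^2(K-K_0)=O(r^{-2})$. This error contributes $O(\sigma^{-1})$.

Since $\partial_\epsilon^2K_0=O(|\tau|^{-3})$ at infinity, we can extend the contour to $\pm\infty$ at cost $O(1)$ and close it downwards. Exactly two branch points lie below it, namely $0$ and $-2^{1/3}i\sigma$. So the main term is $\partial_\epsilon^2\oint K_0\,d\tau$, where the loop surrounds the segment joining them.

Substitute $\tau^3=2\epsilon x$. The loop integral becomes a non-zero constant times $\epsilon^{4/3}$ times the finite-part integral

$$\int_0^1(1+2x)^2x^{-7/6}(1-x)^{-1/2}dx=\Big(1-2-\frac54\Big)\,\mathrm B\Big(-\frac16,\frac12\Big)\ne0 .$$

Here $\mathrm B$ is Euler's beta function, and we used $\mathrm B(a+1,b)=\frac a{a+b}\mathrm B(a,b)$. This proves Step 3.

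**Conclusion.** Steps 2 and 3 give

$$\partial_\epsilon^2I=c_2\sigma^{-6}+c_1\sigma^{-3}+c_0\sigma^{-2}+O(\sigma^{-1}),\qquad c_0\ne0.$$

So $I$ is not constant. For $I_0$, (15) and a residue computation give

$$I_0=\int_{\mathbb R}\frac{3\tau\,d\tau}{\tau^3+i\sigma^3}+O(1)=\frac{2\pi}\sigma+O(1).$$

So $I_0$ is not constant either. ∎

## 5. Scattering along the separatrices

In this section $J$ has simple eigenvalues.

### Transverse coordinates

By (2), $G_k$ is the value at $(\xi,\zeta)=(q_k,p_k)$ of the quadratic form

$$\mathcal Q_k=\frac{\mathsf c\,\xi^2-2\mathsf b\,\xi\zeta+\mathsf a\,\zeta^2}{J_k+u}.$$

Here $\mathsf a,\mathsf b,\mathsf c$ are evaluated at $\lambda=J_k$ with their $k$th terms omitted. These coefficients are $\mathcal G$-invariant. On the subtop $q_k=p_k=0$, the determinant of $\mathcal Q_k$ is $\Phi(J_k)/(J_k+u)$.

Consider a neighbourhood of a compact invariant subset of this subtop on which $\Phi(J_k)<0$. There $\mathcal Q_k$ has two null lines, which the orientation of the $(\xi,\zeta)$-plane distinguishes. Hence

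$$G_k=x_ky_k,$$

where $x_k,y_k$ are independent linear forms in $(q_k,p_k)$ with smooth coefficients. They are defined up to a common sign, and we can take $|x_k|,|y_k|$ to be $\mathcal G$-invariant. Since $x_ky_k$ is conserved,

$$\dot x_k=\gamma_kx_k,\qquad\dot y_k=-\gamma_ky_k \tag{16}$$

for a smooth $\mathcal G$-invariant function $\gamma_k$.

Along orbits of the subtop, (16) also holds for these linear forms evaluated on solutions of the normal variational equation

$$(J_k+u)\dot\xi=\zeta+\tfrac12\dot u\,\xi,\qquad\dot\zeta=-\xi. \tag{17}$$

### The doubly hyperbolic rotation

Now let $n=4$ and $J_1<J_2<J_3<J_4$. Let $\Gamma$ consist of the rotations in the plane $(1,4)$. Write $\{m,k\}=\{2,3\}$. Separatrices of the subtop $q_k=p_k=0$ are said to have *type $m$*. The functions $x_k,y_k,\gamma_k$ are defined near the union of $\Gamma$ and all separatrices of type $m$.

Near $\Gamma$, let $\theta\in\mathbb R/\mathbb Z$ be the polar angle of $(q_1,q_4)$, divided by $\pi$ and multiplied by the sign of $q_1p_4-q_4p_1$. It is $\mathcal G$-invariant, and $\dot\theta$ equals a constant $\omega>0$ on $\Gamma$. The functions $\theta,x_2,y_2,x_3,y_3$ are local coordinates on $\mathcal M$.

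Multiply $x_k$, and divide $y_k$, by a suitable positive invariant function. This makes $\gamma_k$ equal to a constant $\omega\Lambda_k$ on $\Gamma$. The exponential decay in (12) shows that $\Lambda_2,\Lambda_3\ne0$. After exchanging $x_k$ and $y_k$ if necessary, both are positive.

For a separatrix of type $m$, define

$$a_-=\lim_{t\to-\infty}\Big(\theta-\frac{\log|x_m|}{\Lambda_m}\Big),\qquad a_+=\lim_{t\to+\infty}\Big(\theta+\frac{\log|y_m|}{\Lambda_m}\Big)\qquad\text{in }\mathbb R/\mathbb Z,$$

$$\Delta=-\lim_{t_\pm\to\pm\infty}\Big(\frac{\log|x_m(t_-)\,y_m(t_+)|}{\Lambda_m}+\frac1{\Lambda_k}\int_{t_-}^{t_+}\gamma_k\,dt\Big)\in\mathbb R .$$

The limits exist and depend continuously on the separatrix, because the derivatives of these expressions decay exponentially.

Within the subtop, the unstable manifold of $\Gamma$ is two-dimensional, so the flow on it is smoothly linearizable. Hence $a_-$ identifies the set of separatrices of type $m$, modulo $\mathcal G$, with $\mathbb R/\mathbb Z$.

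**Lemma 7.** *The difference $a_+-a_-$ is the same for all separatrices of type $m$. The function $\Delta(a_-)$ is not constant.*

*Proof.* By (5) and Lemma 5, a point of a separatrix is determined modulo $\mathcal G$ by $(\tau\bmod\Omega,\,v)$, and depends continuously on this pair.

Take the limits along $\tau_\pm=\tau_*\pm j\Omega$ with $j\to\infty$. The corresponding points converge modulo $\mathcal G$ to points $P_\pm\in\Gamma$ that do not depend on $s$. These points move along $\Gamma$ as $\tau_*$ varies. So we can choose $\tau_*\notin\Omega\mathbb Z$ such that the coefficient $\mathsf a$ of both $\mathcal Q_m$ and $\mathcal Q_k$ is non-zero at $P_\pm$.

Then no null line at $P_\pm$ is $\{\xi=0\}$. On each null line, the ratio of the non-zero one of $|x|,|y|$ to $|\xi|$ therefore has a positive limit independent of $s$.

By (12), changing $s$ to $s+s_1$ multiplies $|q_m(\tau_-)|$ asymptotically by $e^{-s_1}$, and $|q_m(\tau_+)|$ by $e^{s_1}$. Consequently

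$$\log|x_m(\tau_-)\,y_m(\tau_+)|\ \text{ differs by }o(1)\text{ between any two separatrices.} \tag{18}$$

This proves the first assertion.

For the second, put $z=J_k$. The null lines of $\mathcal Q_k$ are

$$\zeta/\xi=\big(\mathsf b\pm\sqrt{-(z+u)\Phi(z)}\big)/\mathsf a.$$

Take a solution of (17) on the line $y_k=0$. By (3), it satisfies

$$\frac{\xi'}\xi=\frac{U'(z)}{2U(z)}+\frac{(z-J_m)\,w_z\,S}{\eta\,U(z)},$$

where $w_z$ is one of the square roots of $f(z)$, the same for all separatrices. Equations (9) and (11) give

$$\frac{U'(z)}{2U(z)}+\frac{(z-J_m)w_z}{U(z)}=\frac12\Big(\log\frac{(\ell(z)+w_z)^2}{\wp-z}\Big)'-\frac{w_z}{\wp-z}.$$

Combining these with (13), we obtain

$$\xi^2=\text{const}\cdot\frac{(\ell(z)+w_z)^2}{\wp-z}\,\exp\Big(2w_z\int\Big((z-J_m)K-\frac1{\wp-z}\Big)d\tau\Big).$$

By analyticity this holds for all $\tau$. At $\tau_\pm$ the fraction in front has non-zero limits independent of $s$, because $U(z)\ne0$ at $P_\pm$.

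By (16), $\int\gamma_k\,dt$ is the increment of $\log|x_k(\xi,\zeta)|$. Together with (18), this yields

$$\Delta=\text{const}-\Lambda_k^{-1}(z-J_m)\,w_z\,I(s).$$

Uncountably many values of $s$ occur, so Proposition 6 shows that $\Delta$ is not constant. ∎

Choose a real number $e_m$ representing $a_+-a_-$, and put $g_m=\Delta+e_m$. Both $g_2$ and $g_3$ are continuous, 1-periodic and non-constant.

## 6. The horseshoe: proof of Theorem 2(c)

For the first assertion we may pass to a subtop, and so assume that we are in the setting of §5.

### Excursions

Consider the level $G_k=e^{-\Lambda_kL_k}$, $k=2,3$, with $L_2,L_3$ large. By Theorem 1 it is a union of regular 3-tori. Near $\Gamma$ put $a_k=\theta-\Lambda_k^{-1}\log|x_k|$, so that

$$|x_k|=e^{\Lambda_k(\theta-a_k)},\qquad|y_k|=e^{-\Lambda_k(\theta-a_k+L_k)}. \tag{19}$$

The triple $(\theta,a_2,a_3)$ is defined up to a common integer shift.

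Let $\mathcal N_\delta$ be the neighbourhood of $\Gamma$ where all $|x_k|,|y_k|\le\delta$. In it the $|x_k|$ grow and the $|y_k|$ decay, at exponential rates bounded below. Also $\dot a_k=O(\max_j(|x_j|+|y_j|))$. So each $a_k$ changes by $O(\delta)$ during a stay in $\mathcal N_\delta$, however long.

Suppose an orbit is in $\mathcal N_\delta$, and both gaps $a_k-a_m$ and $a_m-(a_k-L_k)$ are large. By (19), it leaves through $|x_m|=\delta$. At that moment $y_m,x_k,y_k$ tend to zero as the gaps grow.

The orbit therefore follows a separatrix of type $m$ with $a_-=a_m+O(\delta)$. It returns to $\mathcal N_\delta$ after a time bounded in terms of $\delta$. During this time $\log|x_k|$ changes by $\int\gamma_k\,dt$. On return, $\log|x_m|=-\Lambda_mL_m-\log|y_m|$.

By continuous dependence on initial conditions, $a_m$ becomes approximately $a_++L_m$, and $a_k-a_m$ changes by approximately $\Delta-L_m$. So the excursion acts as

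$$a_m\mapsto a_m+L_m+e_m,\qquad a_k\mapsto a_k+g_m(a_m). \tag{20}$$

The error tends to zero uniformly if first the gaps tend to infinity and then $\delta\to0$.

### The return map

Fix real numbers $\alpha,\beta$ and an integer $N\ge1$. For a large integer $M$ take

$$L_2=2M+\alpha/N-e_2,\qquad L_3=2MN+\beta-e_3 .$$

On the transversal $\{\theta-a_2=-M/2\}$ use the coordinates

$$a=a_2,\qquad b=a_3-\beta-(2N-1)M,$$

and let $(a,b)$ range over a fixed compact set.

By (19) and (20), the orbit makes $N$ excursions of type 2, at $a_2\approx0,2M,\dots,2(N-1)M$. It then makes one excursion of type 3, at $a_3\approx(2N-1)M$. All the gaps are at least $M-O(1)$.

After that it meets the transversal again. This is its first return to the part where $a-b$ is bounded, since at the intermediate crossings $|a-b|\ge2M-O(1)$.

Compose the maps (20) and subtract the common integer $2MN$. As $M\to\infty$, the return map $(a,b)\mapsto(a^*,b^*)$ converges uniformly on compact sets to

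$$b^*=b+F(a),\qquad a^*=a+h(b^*), \tag{21}$$

where

$$F(a)=\beta+\sum_{j=0}^{N-1}g_2(a+j\alpha/N),\qquad h=\alpha+g_3.$$

### Choice of parameters

Since $g_3$ is not constant, we can choose an irrational $\alpha$ such that $h$ takes both signs. Choose $\varepsilon\in(0,1)$ with $\max h>2\varepsilon$ and $\min h<-2\varepsilon$.

The function $\bar g(a)=\int_0^1g_2(a+x\alpha)\,dx$ is not constant. Otherwise $g_2$ would have the two periods $1$ and $\alpha$. Pick $\underline a<\overline a<\underline a+\varepsilon$ with $\bar g(\underline a)\ne\bar g(\overline a)$.

Since $(F-\beta)/N\to\bar g$, we can choose $N$, and then $\beta$, so that $F(\underline a)$ and $F(\overline a)$ have opposite signs and absolute values greater than 4.

Finally, fix $M$ so large that on the box $\mathcal B=\{\underline a\le a\le\overline a,\ 0\le b\le3\}$ the true return map satisfies

$$|b^*-b-F(a)|<\varepsilon,\qquad|a^*-a-h(b^*)|<\varepsilon. \tag{22}$$

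### Symbolic dynamics

Let $\mathcal B_0$ and $\mathcal B_1$ be the parts of $\mathcal B$ with $b\in[0,1]$ and $b\in[2,3]$. Call a path in $\mathcal B$ a *crossing* if it joins $a=\underline a$ to $a=\overline a$.

Along any crossing, $b^*$ takes values below 0 and above 3. So there is a subpath along which $b^*$ stays in $[0,1]$ and covers this interval. On this subpath $h(b^*)$ attains its maximum and its minimum. By (22), $a^*$ then takes values above $\overline a$ and below $\underline a$.

Hence a further subpath is mapped onto a crossing inside $\mathcal B_0$. The same holds for $\mathcal B_1$.

By induction and compactness, every sequence of zeros and ones is the itinerary of some point. So the return map has a compact forward-invariant set that factors onto the full 2-shift. It therefore has an invariant measure of positive entropy. The return times are bounded, so by Abramov's formula the flow on the level has positive entropy.

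The group $\mathcal G$ permutes the components of the level transitively, so each of them has positive entropy.

### Open sets of tori

Let $d=n\ge4$, and apply the construction to the four smallest eigenvalues. For $j\ge5$ the form $\mathcal Q_j$ is positive definite near $\Gamma$. So our coordinates extend to local coordinates on $\mathcal M$ in which $G_j=x_j^2+y_j^2$ for $j\ge5$.

A level is determined by $G_2,G_3,G_5,\dots,G_n$. Change $G_2,G_3$ slightly, and take $G_5,\dots,G_n$ small and positive. These levels are regular by Theorem 1, and they fill a non-empty open set.

On each of them, define $\mathcal B$ by the same conditions on $\theta,x_2,x_3$. This box contains crossings, and it is uniformly close to the original one. So the strict inequalities (22) persist. The argument above used only these inequalities and the existence of a crossing, so it applies unchanged. ∎

## 7. The remaining statements

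**Proof of Theorem 2(b).** Pass to a subtop with eigenvalues $J_1<J_m<J_4$. On a regular level, (6) shows that the closed form $\sum_k(T-\lambda_k)^{-1/2}d\varphi_k$ annihilates the vector field. So the flow is a time change of a linear flow.

The definitions of $x_m,y_m,\theta,a_\pm$, the statement (18) and the constancy of $a_+-a_-$ involve only this subtop. Take the level $G_m=e^{-\Lambda_mL}$ modulo $\mathcal G$, with the circle $|x_m|=|y_m|$ as a section.

As in (20), the return map is $a\mapsto a+L+e_m+o(1)$. By continuity in $L$, it has a fixed point for some arbitrarily large values of $L$. Being conjugate to a rotation, it is then the identity.

The quantity $t-(\omega\Lambda_m)^{-1}\log|x_m|$ changes by $O(\delta)$ during a stay in $\mathcal N_\delta$. So the return time is

$$\frac L\omega+\lim_{t_\pm\to\pm\infty}\Big(t_+-t_-+\frac{\log|x_m(t_-)\,y_m(t_+)|}{\omega\Lambda_m}\Big)+o(1),$$

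where the limit is taken along the separatrix with $a_-=a$. By (18) and $dt=S\,d\tau$, this limit equals $I_0(s)$ plus a constant.

By Proposition 6, the period is not constant when $L$ is large. Lifting to a component of the level multiplies all periods by the same integer. ∎

**Proof of Corollary 3.** Restricting to a subtop, we may assume $d=n=4$. Let $\mathcal T$ be a torus of positive entropy from the open family of Theorem 2(c), taken at any positive energy.

Since $\dot\varphi_1\ne0$, the torus has a global section. By Katok's theorem [9], the return map has a hyperbolic periodic point with a transverse homoclinic point. Such a map has no non-constant analytic invariant function [12, Chapter III]. So every analytic first integral is constant on $\mathcal T$. The first assertion follows by analytic continuation.

Now suppose that a time change of the flow is Hamiltonian for an analytic symplectic form $\varpi$. The Hamiltonian and the brackets $\{G_i,G_j\}$ are analytic first integrals, hence constant on $\mathcal T$. The rank of $\varpi|_{\mathcal T}$ equals the rank of the bracket matrix, so it is constant too.

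If this rank is two, the kernel of $\varpi|_{\mathcal T}$ is the flow direction, and $d\varphi_1\wedge\varpi$ is a volume form on $\mathcal T$. But $\varpi$ is exact, since $H^2(T^*S^3)=0$. This contradicts Stokes' theorem.

So all tori of the family are Lagrangian. By the Liouville–Arnold theorem, the time-changed flow on them is linear. This contradicts positive entropy. ∎

**Proof of Corollary 4.** On the rotation in the plane $(i,j)$ we have $\Phi=1/((\lambda-J_i)(\lambda-J_j))$.

If $|i-j|=1$, then $\Phi(J_k)>0$ for all $k\ne i,j$, so every $\mathcal Q_k$ is definite near the orbit. Hence $|2H-1|+\sum_{k\ne i,j}|G_k|$ is a conserved function which, near the orbit, vanishes only on it. This gives stability.

Otherwise some $J_m$ lies between $J_i$ and $J_j$. In the corresponding three-dimensional subtop, (16) holds with $\gamma_m>0$ along the rotation. So the rotation is hyperbolic there, and hence unstable. ∎
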